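\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsmath,amssymb}
\newcommand{\SCN}{\mathrm{SCN}}
\newcommand{\SUN}{\mathrm{SUN}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cons}[thm]{Construction}
\newproof{pf}{Proof}
\newproof{potA}{Proof of Theorem \ref{linear}}
\newproof{potB}{Proof of Corollary \ref{dimension}}
\newproof{potC}{Proof of Theorem \ref{powers}}
\newproof{potD}{Proof of Theorem \ref{quadratic}}

\begin{document}

\begin{frontmatter}

\title{Suitable sets of permutations, packings of pairs, and the end of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family of permutations is $t$-suitable if every member of every $t$-set of symbols comes first among that set in some permutation. The largest number of symbols on which $N$ permutations can be $t$-suitable is $N+\SCN(t,N)$, where $\SCN(t,N)$ is the largest size of a suitable core. This function is known for $N$ up to about $t^2/4$, by work going back to Dushnik in 1950, and Chan, Jedwab and Zhang extended the range by a logarithmic term. In this paper, we study $N=ct^2$ for constants $c>1/4$. We show that there is a threshold $c^*$, with $3/8\leq c^*\leq 15/32$, such that $\SCN(t,ct^2)$ is linear in $t$ for $c<c^*$ and superlinear for $c>c^*$. We also show that it has order $t^2$ for $1/2<c<0.519$, and is $O(t^j)$ for $c<j/4$. The constructions come from packings of ordered pairs. The nonexistence proofs combine the Erd\H{o}s--Szekeres theorem, the edge cover polyhedron and the semirandom method.
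\end{abstract}

\begin{keyword}
Extremal problems \sep Order dimension \sep Suitable arrays \sep Suitable cores
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Throughout, an {\it array} is an $N\times v$ array whose rows are permutations of $[v]=\{1,\ldots,v\}$, and $t\geq3$. An array is {\it $(N,v,t)$-suitable} if for every $t$-subset $S$ of $[v]$ and every $\sigma\in S$, some row lists $\sigma$ ahead of the rest of $S$. Let $N(v,t)$ be the least $N$, and $\SUN(t,N)$ the greatest $v$, for which such an array exists. The number $N(v,t)$ is also the dimension of the poset of $1$-subsets and $(t-1)$-subsets of $[v]$, ordered by inclusion.

Dushnik \cite{dushnik} found $N(v,t)$ exactly for $t\geq 2\sqrt v$. In his range $N(v,t)=v-O(\sqrt v)$, so little is gained over giving each symbol a row of its own. Spencer \cite{spencer} proved that $N(v,t)=\Theta(\log\log v)$ for fixed $t$, and F\"uredi and Kahn \cite{furedikahn} that $N(v,t)=O(t^2\log v)$ in general. Kierstead \cite{kierstead} showed that $N(v,t)=\Theta(t^2)$ when $v=t^{\alpha}$ and $\alpha\geq2$ is fixed. His lower bound, as quoted in \cite{souza}, is about $\alpha t^2/16$.

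Colbourn \cite{colbourn} introduced suitable cores, which we recall in Section~\ref{sec:cores}. Their largest size is
\[\SCN(t,N)=\SUN(t,N)-N.\]
The following values are due to Colbourn, Chan and Jedwab, and Zhang.

\begin{thm}\label{known}\cite{colbourn,chan,zhang}
\begin{enumerate}[(i)]
\item If $s(t+1-s)\leq N<(s+1)(t-s)$, then $\SCN(t,N)=s$.
\item If $t$ is large and $0\leq l\leq \frac{\ln\lfloor t/2\rfloor}{6\ln3}$, then $\SCN(t,\lfloor (t+1)^2/4\rfloor+l)=\lfloor t/2\rfloor+2$.
\end{enumerate}
\end{thm}

Zhang \cite{zhang} also showed that $O(\ln t)$ further rows suffice to gain any fixed number of symbols. All of these results concern $N\leq(1/4+o(1))t^2$, where the core has at most about $t/2$ symbols. When $c$ is a large constant, however, $\SCN(t,ct^2)$ exceeds a large power of $t$. (A non-integral number of rows is always rounded down.) This raises two questions.

\vspace{0.3cm}
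{\it Q1: For which $c$ is $\SCN(t,ct^2)$ linear in $t$? Equivalently, how far below $t=2\sqrt v$ does Dushnik's estimate $N(v,t)=v-O(\sqrt v)$ remain true?}

\vspace{0.3cm}
{\it Q2: What is the order of $\SCN(t,ct^2)$ once linear growth has ended?}
\vspace{0.3cm}

To our knowledge, the published results do not give the order of $\SCN(t,ct^2)$ for any $c>1/4$. The analogue of Q1 for cover-free families was the subject of a conjecture of Erd\H{o}s, Frankl and F\"uredi \cite{eff}, recently proved in \cite{huangliu,huzhang}. There the threshold is attained by affine planes. For permutations, affine planes give $c=1/2$, and we shall see that they do not attain the threshold.

The paper is arranged as follows. Section~\ref{sec:cores} restates suitability as a covering problem. Section~\ref{sec:cons} builds large cores from copies of a small array. Section~\ref{sec:upper} develops a method for proving nonexistence. Together they give our main result.

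\begin{thm}\label{linear}
There is a constant $c^*$ with $\frac38\leq c^*\leq\frac{15}{32}$ such that, for each fixed $c>0$ and as $t\to\infty$,
\begin{enumerate}[(i)]
\item $\SCN(t,ct^2)=\Theta(t)$ if $c<c^*$;
\item $\SCN(t,ct^2)/t\to\infty$ if $c>c^*$.
\end{enumerate}
\end{thm}

Thus Q1 has a sharp threshold, which lies strictly between the values $1/4$ and $1/2$ suggested by the known constructions. We do not determine $c^*$ exactly. In terms of Dushnik's function, we obtain the following.

\begin{cor}\label{dimension}
Let $\gamma=1/\sqrt{c^*}$, so that $1.460<\gamma<1.633$. Fix $\lambda>0$ and let $t=\lfloor\lambda\sqrt v\rfloor$. Then $v-N(v,t)$ is $O(\sqrt v)$ if $\lambda>\gamma$, is $\omega(\sqrt v)$ if $\lambda<\gamma$, and is $\Omega(v)$ if $\lambda<\sqrt2$.
\end{cor}

The same method applies to every polynomial rate of growth.

\begin{thm}\label{powers}
For each integer $j\geq2$ and each fixed $0<c<j/4$, we have $\SCN(t,ct^2)=O(t^j)$.
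\end{thm}

In Section~\ref{sec:quad}, we sharpen the case $j=2$ by a second moment argument. The resulting bound passes the value $1/2$, and so answers Q2 on an interval.

\begin{thm}\label{quadratic}
For each fixed $c$ with $\frac12<c<\frac{(\sqrt{10}-1)^2}{9}=0.5194\ldots$, we have $\SCN(t,ct^2)=\Theta(t^2)$.
\end{thm}

\section{Suitable cores}\label{sec:cores}

Given an $N\times v$ array, take $N$ new symbols, place a different one at the front of each row, and put the remaining new symbols at the end of that row. The original array is an {\it $(N,v,t)$-suitable core} if the result is $(N,v+N,t)$-suitable. Every suitable array with at least $N$ symbols can be brought to this form, so $\SCN(t,N)$ is the greatest $v$ for which such a core exists \cite{colbourn,chan}. It is nondecreasing in $N$.

\begin{pro}\label{char}\cite{colbourn,chan}
An array is an $(N,v,t)$-suitable core if and only if, for $0\leq s\leq t-1$, every symbol is ahead of any $s$ given other symbols in at least $t-s$ rows.
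\end{pro}

We also use {\it partial arrays}, whose rows are sequences of distinct symbols of any length. Fix a symbol $\sigma$. Another symbol {\it blocks} a row for $\sigma$ if it precedes $\sigma$ there. For a set $Q$ of rows containing $\sigma$, define the {\it cost}
\[\tau(\sigma,Q)=\min_{S\subseteq[v]\setminus\{\sigma\}}\Big(|S|+\big|\{r\in Q:\text{ no symbol of $S$ blocks $r$}\}\big|\Big).\]
The cost is monotone and subadditive in $Q$, and is at most $|Q|$. When $Q$ consists of all rows containing $\sigma$, we write $\tau(\sigma)$. The average of $\tau(\sigma)$ over all symbols is denoted by $\bar\tau$. Proposition~\ref{char} now reads as follows.

\begin{lem}\label{cost}
An array is an $(N,v,t)$-suitable core if and only if $\tau(\sigma)\geq t$ for all $\sigma$. A partial array with this property becomes such a core when the missing symbols are appended to each row in any order.
\end{lem}

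The next lemma is the argument behind Spencer's lower bound \cite{spencer}.

\begin{lem}\label{es}
Let $Q$ be a set of at most $m$ rows of an array. Then $\tau(\sigma,Q)\leq2$ for all but at most $2^{2^m}$ symbols $\sigma$.
\end{lem}
\begin{pf}
A sequence of more than $n^2$ distinct numbers has a monotone subsequence of more than $n$ terms \cite{es}. Hence any set of more than $2^{2^m}$ symbols contains $y,\sigma,z$ such that $\sigma$ lies between $y$ and $z$ in every row of $Q$. Each row of $Q$ is then blocked for $\sigma$ by $y$ or $z$.\qed
\end{pf}

\section{Constructions from packings of pairs}\label{sec:cons}

If the rows containing $\sigma$ fall into groups, and no symbol blocks rows from two groups, then the costs of the groups add up. We therefore pack copies of a small partial array so that each ordered pair of symbols is used by at most one copy.

\subsection{A general construction}

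Let $q\equiv1\pmod e$ be a prime and let $\xi$ be a primitive element of $\F_q$. Let $H_0$ be the subgroup of index $e$ in $\F_q^*$, and put $H_i=\xi^iH_0$ for $i\in\mathbb Z_e$. We need a theorem of Wilson.

\begin{lem}\label{wilson}\cite{wilson}
Let $q$ be large in terms of $e$ and $w$, and prescribe a class $H_i$ for each pair $1\leq\sigma<y\leq w$. Then there are $z_1,\ldots,z_w\in\F_q$ such that each difference $z_y-z_\sigma$ lies in its prescribed class.
\end{lem}

\begin{cons}\label{con1}
Let $G$ be a partial array with $m$ rows on $[w]$. Let $D$ be a set of $e$ ordered pairs of distinct symbols, with $e>0$ even, which contains $(y,\sigma)$ whenever $y$ precedes $\sigma$ in a row of $G$. Let $q\equiv e+1\pmod{2e}$ be a large prime, so that $-1\in H_{e/2}$. Choose a bijection $\phi:D\to\mathbb Z_e$ with $\phi(y,\sigma)=\phi(\sigma,y)+e/2$ whenever both pairs lie in $D$. By Lemma~\ref{wilson}, choose distinct $z_1,\ldots,z_w$ with $z_y-z_\sigma\in H_{\phi(y,\sigma)}$ for all $(y,\sigma)\in D$. For each $g\in H_0$ and $s\in\F_q$, take the copy of $G$ given by $\sigma\mapsto gz_\sigma+s$. Let $C$ consist of the rows of all these copies.
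\end{cons}

\begin{lem}\label{amplify}
Let $G,m,e$ be as above, and let $0<T\leq\sum_{\sigma\in[w]}\tau(\sigma)$, with costs taken in $G$. If $c>me/T^2$, then $\SCN(t,ct^2)\geq et/T$ for all large $t$.
\end{lem}
\begin{pf}
The partial array $C$ has $q$ symbols and $mq(q-1)/e$ rows. For distinct $x,x'\in\F_q$, the equations $gz_\sigma+s=x$ and $gz_y+s=x'$ have only one solution with $(y,\sigma)\in D$ and $g\in H_0$, because the class of $x'-x$ determines $(y,\sigma)$. So $x'$ blocks rows for $x$ in at most one copy of $G$. Moreover, $x$ plays the role of each $\sigma\in[w]$ in exactly $(q-1)/e$ copies. It follows that $\tau(x)\geq T(q-1)/e$ in $C$.

Take the least prime $q\equiv e+1\pmod{2e}$ with $T(q-1)/e\geq t$. The prime number theorem for progressions gives $q=(1+o(1))et/T$. Hence $C$ has $(me/T^2+o(1))t^2$ rows, and Lemma~\ref{cost} applies.\qed
\end{pf}

\subsection{Cores of superlinear size}

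We apply Construction~\ref{con1} to a partial array with only three rows.

\begin{cons}\label{con2}
Let $X_1,X_2,X_3,X_4$ be disjoint sequences of $h$ symbols each, and let $\overleftarrow{X_i}$ be the reverse of $X_i$. Let $G$ have the rows
\[\begin{array}{ccc}
X_2&X_3&X_4\\[2pt]
X_1&\overleftarrow{X_3}&X_4\\[2pt]
\overleftarrow{X_1}&\overleftarrow{X_2}&\overleftarrow{X_4}
\end{array}\]
\end{cons}

\begin{lem}\label{superlinear}
We have $\SCN(t,\frac{15}{32}t^2)/t\to\infty$.
\end{lem}
\begin{pf}
Let $\sigma\in X_i$. It lies in at least two rows of $G$, and we check that no symbol blocks all of them. A symbol of $X_i$ does not, since $X_i$ occurs in both directions. A symbol of $X_{i'}$ with $i'>i$ blocks no row. For $i'<i$, some row contains $X_i$ but not $X_{i'}$. Therefore $\tau(\sigma)\geq2$, and we may take $T=8h$.

Let $D$ consist of the pairs $(y,\sigma)$ of distinct symbols with $y\in X_{i'}$, $\sigma\in X_i$ and $i'\leq i$. Then $e=4h(h-1)+6h^2$ is even, and
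\[\frac{me}{T^2}=\frac{15}{32}-\frac{3}{16h},\qquad \frac eT=\frac{5h-2}{4}.\]
Since $h$ is arbitrary, the result follows from Lemma~\ref{amplify}.\qed
\end{pf}

\subsection{Cores of quadratic size}

We include the next construction for completeness. It is a two-sided form of the usual construction from lines; compare \cite{kautz,kierstead} and the use of Golomb rulers in \cite{colbourn}.

\begin{lem}\label{plane}
If $c>1/2$, then $\SCN(t,ct^2)\geq(c^2-o(1))t^2$.
\end{lem}
\begin{pf}
Let $s=\lceil t/2\rceil$, and let $q$ be the largest prime with $2sq\leq ct^2$. Then $q=(c-o(1))t\geq s$. Take the points of $\F_q^2$ as symbols and choose $s$ parallel classes of lines. For each chosen line, list its points once in some order and once in the reverse order. Every point lies in $2s\geq t$ of these $2sq$ rows, and any other point blocks at most one of them. Now apply Lemma~\ref{cost}.\qed
\end{pf}

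\section{Proofs of Theorems~\ref{linear} and~\ref{powers}}\label{sec:upper}

We bound $\bar\tau$ for an arbitrary array with $v$ much larger than $\sqrt N$. The idea is as follows. Fix a depth $k$ of order $v/\sqrt N$. The rows that matter for a symbol $\sigma$ split into small, nearly independent clusters. We block most of these clusters with about $v/k$ symbols, using the same symbols for all clusters at once. The clusters that remain are handled by Lemma~\ref{es}.

\subsection{Two covering results}

The first result follows from the description of the $b$-edge cover polyhedron, due to Edmonds and Johnson; see \cite[Chapter 34]{schrijver}. Here each point of $K$ has demand $1$, and a singleton is regarded as an edge to an extra vertex of demand $0$.

\begin{lem}\label{edge}
Let $\mathcal E$ be a finite list of subsets of size one or two of a finite set $K$, with weights $x_e\geq0$. Suppose that $\sum_{e\cap U\neq\emptyset}x_e\geq\lceil|U|/2\rceil$ for all $U\subseteq K$. Then there is a random sublist of $\mathcal E$ that always covers $K$ and includes each $e$ with probability at most $x_e$.
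\end{lem}

The second is Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem, stated for the dual hypergraph. We write $x(S)=\sum_{y\in S}x_y$. A {\it transversal} of a family is a set meeting all its members.

\begin{lem}\label{kahn}\cite{kahn,kahnkayll}
For every $L$ and $\delta>0$ there is $\alpha>0$ with the following property. Let $\mathcal S$ be a family of subsets of $[v]$, with each symbol in at most $L$ members. Let $x_y\geq0$ be weights such that $x(S)\geq1$ and $x(S\cap S')\leq\alpha$ for all distinct members $S,S'$. Then $\mathcal S$ has a transversal of size at most $(1+\delta)x([v])$.
\end{lem}

We need a version in which the sets to be met are random. The members of a family are indexed, and two members count as different if their indices differ.

\begin{lem}\label{round}
For all $L,M\geq1$ and $\eps>0$ there is $\eta>0$ with the following property. Let $k>0$, and let $\mathcal S_1,\ldots,\mathcal S_n$ be families of subsets of $[v]$, each with at most $M$ members. Suppose that, over all the families, each symbol lies in at most $L$ members and any two different members share at most $\eta k$ symbols. Independently for each $i$, select a random subfamily of $\mathcal S_i$ that includes each $S$ with probability at most $|S|/k$. Then a smallest transversal of the selected sets has expected size at most $(1+\eps)v/k+\eps n$.
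\end{lem}
\begin{pf}
Choose $0<\delta<1/4$ with $(1+\delta)/(1-2\delta)\leq1+\eps$ and $2\delta M\leq\eps$. The constant $\eta$ will be small in terms of $\delta,L,M$. Let $I_S$ indicate that $S$ is selected, and put $\pi_S=\E I_S$. If $\pi_S<\delta$, we spend one symbol on $S$ whenever it is selected. This uses at most $\delta Mn$ symbols on average, and we discard these members.

Each remaining $S$ has $|S|\geq\delta k$. Let $S^\circ$ be obtained from $S$ by deleting the symbols it shares with other members of its own family. Then $|S^\circ|\geq|S|-M\eta k\geq(1-\delta)|S|$. Define
\[x_y=\frac1k\prod_{S:\,y\in S^\circ}\frac{I_S}{\pi_S}.\]
The factors come from different families. So $\E x_y=1/k$ and $0\leq x_y\leq\delta^{-L}/k$.

Condition on $I_S=1$. Then $x(S^\circ)$ has mean $\mu=|S^\circ|/(k\pi_S)\geq1-\delta$. For $y,y'\in S^\circ$, the variables $x_y$ and $x_{y'}$ are independent unless some other family has a member containing $y$ and a member containing $y'$. Given $y$, this happens for at most $LM\eta k$ choices of $y'$. Hence the variance of $x(S^\circ)$ is at most
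\[|S^\circ|\cdot LM\eta k\cdot\delta^{-2L}k^{-2}\leq\mu LM\eta\,\delta^{-2L}.\]
For small $\eta$, Chebyshev's inequality shows that $x(S^\circ)\geq(1-\delta)\mu\geq1-2\delta$ with probability at least $1-\delta$. We spend one symbol on each selected set for which this fails, which again uses at most $\delta Mn$ symbols on average.

For the other selected sets, the weights $x_y/(1-2\delta)$ give each $S^\circ$ weight at least $1$, and each intersection of two of them weight at most $2\eta\delta^{-L}$. By Lemma~\ref{kahn}, they have a transversal of size at most $(1+\eps)x([v])$. Finally, $\E x([v])=v/k$.\qed
\end{pf}

\subsection{Clusters of rows}

\begin{lem}\label{clusters}
For each $0<\eps<1$ there are positive integers $\Lambda,L$ such that the following holds for every $\eta>0$ and every integer $k\geq k_0(\eps,\eta)$. In any array we can assign to each symbol $\sigma$ a set $R_\sigma$ of rows, partitioned into {\it clusters}, so that with $P_r=\{\sigma:r\in R_\sigma\}$:
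\begin{enumerate}[(i)]
\item $|P_r|\leq\Lambda k$ for each row $r$;
\item each symbol blocks fewer than $L$ rows of $R_\sigma$ for $\sigma$;
\item each cluster has fewer than $L$ rows, and only $O_{\eps,\eta}(N)$ different sets of rows occur as clusters;
\item $|P_r\cap P_{r'}|\leq\eta k$ whenever $r,r'$ lie in different clusters of some symbol;
\item $\sum_\sigma\tau(\sigma)\leq\sum_\sigma\tau(\sigma,R_\sigma)+\eps v^2/k+5\eps Nk$.
\end{enumerate}
\end{lem}
\begin{pf}
Choose $\Lambda$ with $\exp(-\eps\Lambda)\leq\eps^2$, and let $L=\lceil\Lambda/\eps\rceil$. Initially each $R_\sigma$ contains all rows. We remove rows in three steps, and bound the cost of the removed rows summed over all symbols.

First remove from $R_\sigma$ the rows in which $\sigma$ is not among the first $\Lambda k$ symbols. This gives (i). To bound the cost, put each symbol other than $\sigma$ into $S$ independently with probability $\eps/k$. A row in which $\sigma$ has $d$ predecessors is unblocked with probability $(1-\eps/k)^d$. So the total cost is at most
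\[\frac{\eps v^2}{k}+N\sum_{d\geq\Lambda k}\Big(1-\frac{\eps}{k}\Big)^d\leq\frac{\eps v^2}{k}+\eps Nk.\]
Now $\sum_\sigma|R_\sigma|\leq\Lambda Nk$.

Next, as long as some symbol blocks $L$ rows of some $R_\sigma$, remove these rows from $R_\sigma$. This gives (ii), at total cost at most $\Lambda Nk/L\leq\eps Nk$. At this point any two symbols lie together in fewer than $2L$ of the sets $P_r$, since in each common row one of them precedes the other.

Define a graph $\Gamma$ on the rows by joining $r$ and $r'$ if the current sets satisfy $|P_r\cap P_{r'}|>\eta k$. Counting pairs of symbols in $P_r$ gives
\[\deg_\Gamma(r)\binom{\eta k}{2}\leq2L\binom{\Lambda k}{2}.\]
For $\eta k\geq2$, the degrees are therefore at most $4L\Lambda^2/\eta^2$. Hence $\Gamma$ has $O_{\eps,\eta}(N)$ connected vertex sets of size at most $L$.

Finally, keeping $\Gamma$ fixed, remove connected sets of exactly $L$ rows from each $R_\sigma$ for as long as possible. There are at most $\eps Nk$ removals. By Lemma~\ref{es}, all but $O_{\eps,\eta}(N)$ of them cost at most $2$, and the others cost at most $L$. For large $k$, the total is at most $3\eps Nk$. This proves (v). Let the clusters of $\sigma$ be the components of $\Gamma[R_\sigma]$. Then (iii) and (iv) hold.\qed
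\end{pf}

For the rest of the argument, fix an integer $j\geq1$ and real numbers $u>0$ and $0<\eps<1$. We consider a sequence of arrays with
\begin{equation}\label{setting}
N\to\infty\quad\text{and}\quad v/N^{j/2}\to\infty.
\end{equation}
Put $k=\lceil uv/\sqrt N\rceil$. Then $k\to\infty$ and $Nk=(u+o(1))v\sqrt N$. Take $\Lambda,L$ from Lemma~\ref{clusters}, and take $\eta$ from Lemma~\ref{round} with parameters $L$, $M=2L^2$ and $\eps/\Lambda$. Fix clusters as in Lemma~\ref{clusters}. The next lemma says that a cluster costs at most about $2/j$.

\begin{lem}\label{twins}
For any choice of a set $\mathcal K_\sigma$ of clusters of each symbol $\sigma$,
\[\sum_\sigma\tau\Big(\sigma,\bigcup\mathcal K_\sigma\Big)\leq\frac2j\sum_\sigma|\mathcal K_\sigma|+o(v\sqrt N),\]
where the error term does not depend on the choice.
\end{lem}
\begin{pf}
Repeatedly remove from $\mathcal K_\sigma$ a set of $j$ clusters whose union costs at most $2$, and let $n_\sigma$ clusters remain when this is no longer possible. Altogether there are $O(N^j)$ possible sets of $j$ clusters. By Lemma~\ref{es}, each of them costs more than $2$ for only $O(1)$ symbols. Thus $\sum_\sigma\binom{n_\sigma}{j}=O(N^j)$. By convexity, the average of $n_\sigma$ is at most $j+O(Nv^{-1/j})$, which is $o(\sqrt N)$ by (\ref{setting}). The remaining clusters of $\sigma$ cost at most $Ln_\sigma$.\qed
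\end{pf}

\subsection{Sharing the symbols among the rows}

Rows in one cluster may begin with nearly the same symbols. We reduce their overlaps to a graph by letting each symbol be claimed by at most two rows of each of its clusters. The procedure is a variant of the simultaneous eating algorithm of Bogomolnaia and Moulin \cite{eating}.

An {\it item} is a pair $(\sigma,K)$, where $K$ is a cluster of $\sigma$.

\begin{cons}\label{con3}
Fix $0<a,b\leq1$ with $a+b\leq3/2$. Each row $r$ has a clock, initially $0$, and a list of the items $(\sigma,K)$ with $r\in K$, in the order in which their symbols occur in $r$. A row is active if its clock is less than $1$ and it has not read its whole list. As long as there is an active row, an active row with the smallest clock reads its next item and acts as follows.
\begin{enumerate}[(O1)]
\item If the item is unclaimed, the row claims it and adds $a/k$ to its clock.
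\item If the item has one claim, the row claims it and adds $b/k$ to its clock.
\item If the item has two claims, the row skips it.
\end{enumerate}
\end{cons}

The {\it time} of a claim is the value of the clock just before the claim. These times are nondecreasing during the procedure. For each item, let $\theta_1\leq\theta_2$ be the times of its first and second claims, a missing claim having time $1$. Its {\it lead row} is the row that claims it first, or any row of its cluster if it is never claimed.

Let $f:[0,1]\to[0,1]$ be nonincreasing, with $f(1)=0$. The claims of one row give a left Riemann sum for $f$ with steps at most $1/k$, which exceeds $\int_0^1f$ by at most $1/k$. Summing over the rows, we get
\begin{equation}\label{clock}
\sum_{\text{items}}\big(af(\theta_1)+bf(\theta_2)\big)\leq Nk\int_0^1f(\theta)\,d\theta+N.
\end{equation}

Fix an item $(\sigma,K)$. The {\it trace} on it of an item $(y,K')$ is the set of rows of $K$ that claimed $(y,K')$ and in which $y$ precedes $\sigma$. A trace has at most two rows. For $e\subseteq K$ of size one or two, let $Y_e$ be the set of symbols having an item with trace $e$. Different items of one symbol have disjoint traces, so $|Y_e|$ is also the number of items with trace $e$. Every symbol of $Y_e$ blocks all rows of $e$ for $\sigma$.

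\begin{lem}\label{outcome}
Each item $(\sigma,K)$ has a random outcome, consisting of a status and a selection of sets $Y_e$, with the following properties.
\begin{enumerate}[(i)]
\item The status is closed, open or abandoned, with probabilities $\theta_1$, $\theta_2-\theta_1$ and $1-\theta_2$ respectively.
\item Each $Y_e$ is selected with probability at most $|Y_e|/k$.
\item Any transversal of the selected sets blocks all of $K$ if the item is closed, and all of $K$ except possibly the lead row if it is open.
\end{enumerate}
\end{lem}
\begin{pf}
We may assume that $\theta_2>0$. Let $r_1$ be the lead row. For $r\in K$, let $d_r$ be the total amount added to the clock of $r$ by claims of items before $(\sigma,K)$ in its list. Clearly $d_{r_1}\geq\theta_1$.

We also have $d_r\geq\theta_2$ for $r\neq r_1$. To see this, consider the moment just before the second claim of $(\sigma,K)$, or the end of the procedure if there is no second claim. Row $r$ has not yet read the item, since it would have claimed it. So all its claims concern earlier items, and its list is not exhausted. By the rule for choosing an active row, its clock is at least $\theta_2$.

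Give each $e$ the weight $x_e=|Y_e|/k$, and add a special copy of $\{r_1\}$ with weight $\theta_2-\theta_1$. An item contributes at most $1/k$ to any one $d_r$. So the sets containing a given row have total weight at least $\theta_2$. An item contributes at most $3/(2k)$ to $\sum_rd_r$. So for $U\subseteq K$ with $|U|\geq2$, the sets meeting $U$ have total weight at least
\[\tfrac23\theta_2|U|\geq\theta_2\lceil|U|/2\rceil.\]
Thus Lemma~\ref{edge} applies to the weights divided by $\theta_2$. By adding the special set to some of the covers, we may assume that it is used with probability exactly $(\theta_2-\theta_1)/\theta_2$.

With probability $1-\theta_2$, abandon the item and select nothing. Otherwise take this random cover, and select $Y_e$ for each ordinary set $e$ in it. The item is open if the special set is used, and closed if not.\qed
\end{pf}

Let $U_\sigma$ be the union of the clusters of the abandoned items of $\sigma$, together with the lead rows of its open items. Put $Z=\sum_\sigma\tau(\sigma,U_\sigma)$.

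\begin{lem}\label{master}
Split the items of each symbol into groups of size one or two. Choose outcomes as in Lemma~\ref{outcome}, independently for different groups and with any coupling inside a group. Then
\[\frac{\bar\tau}{\sqrt N}\leq\frac{1+2\eps}{u}+6\eps u+\frac{\E Z}{v\sqrt N}+o(1).\]
\end{lem}
\begin{pf}
Fix $\sigma$. Each of its groups gives a family of at most $2L^2$ sets $Y_e$. We check the other assumptions of Lemma~\ref{round}.

Suppose that $y\in Y_e\cap Y_{e'}$ with $e\neq e'$. If $e$ and $e'$ lie in the same cluster of $\sigma$, they are traces of different items of $y$. So in every case they lie in different clusters of $\sigma$ or in different clusters of $y$. In particular they are disjoint. By Lemma~\ref{clusters}~(ii), $y$ therefore lies in fewer than $L$ sets $Y_e$. Also, for $r\in e$ and $r'\in e'$, Lemma~\ref{clusters}~(iv) gives $|Y_e\cap Y_{e'}|\leq|P_r\cap P_{r'}|\leq\eta k$.

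A transversal of the selected sets blocks all of $R_\sigma\setminus U_\sigma$. There are at most $|R_\sigma|$ groups, so Lemma~\ref{round} gives
\[\tau(\sigma,R_\sigma)\leq(1+\eps)\frac vk+\frac{\eps}{\Lambda}|R_\sigma|+\E\,\tau(\sigma,U_\sigma).\]
Summing over $\sigma$ and using Lemma~\ref{clusters}~(i) and (v), we obtain
\[v\bar\tau\leq(1+2\eps)v^2/k+6\eps Nk+\E Z.\]
Now divide by $v\sqrt N$.\qed
\end{pf}

\begin{lem}\label{average}
Under (\ref{setting}), we have $\bar\tau\leq(\sqrt{8/3}+o(1))\sqrt N$ if $j=1$, and $\bar\tau\leq(2/\sqrt j+o(1))\sqrt N$ if $j\geq2$.
\end{lem}
\begin{pf}
Let all outcomes be independent. We use Lemma~\ref{twins}, and (\ref{clock}) with $f(\theta)=1-\theta$. There are two cases.
\begin{enumerate}[C1]
\item $j=1$. Take $a=b=3/4$. An open item costs at most $1$, and we apply Lemma~\ref{twins} to the abandoned items. Since $(\theta_2-\theta_1)+2(1-\theta_2)=(1-\theta_1)+(1-\theta_2)$, we get
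\[\E Z\leq\sum_{\text{items}}\big((1-\theta_1)+(1-\theta_2)\big)+o(v\sqrt N)\leq\tfrac23Nk+o(v\sqrt N).\]
For $u=\sqrt{3/2}$, we have $1/u+2u/3=\sqrt{8/3}$.
\item $j\geq2$. Take $a=1$ and $b=1/2$, and apply Lemma~\ref{twins} to all items that are not closed. Then
\[\E Z\leq\frac2j\sum_{\text{items}}(1-\theta_1)+o(v\sqrt N)\leq\frac{Nk}{j}+o(v\sqrt N).\]
For $u=\sqrt j$, we have $1/u+u/j=2/\sqrt j$.
\end{enumerate}
In both cases the result follows from Lemma~\ref{master}, since $\eps$ is arbitrary.\qed
\end{pf}

We can now prove the first three results of Section~\ref{sec:intro}.

\begin{potA}
Let $c^*$ be the infimum of those $c>0$ for which $\SCN(t,ct^2)/t$ is unbounded. Lemma~\ref{superlinear} gives $c^*\leq15/32$. If the ratio is unbounded for some $c$, then there is a sequence of cores with $N=\lfloor ct^2\rfloor$ satisfying (\ref{setting}) for $j=1$. Lemmas~\ref{cost} and~\ref{average} give $t\leq(\sqrt{8c/3}+o(1))t$. Hence $c^*\geq3/8$.

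For $c<c^*$, the upper bound in (i) holds by definition, and the lower bound follows from Theorem~\ref{known}~(i) and monotonicity in $N$.

Now let $c>c'>c^*$ and $\beta>0$. For some $t_0$, there is an $(m,w,t_0)$-suitable core with $m\leq c't_0^2$ and $w\geq\beta t_0+1$. Apply Lemma~\ref{amplify} to this core, with $e=w(w-1)$ and $T=wt_0$. Here $me/T^2<c$ and $e/T\geq\beta$. So $\SCN(t,ct^2)\geq\beta t$ for all large $t$, which proves (ii).\qed
\end{potA}

\begin{potB}
For $t\leq N\leq v$, we have $N(v,t)\leq N$ if and only if $v-N\leq\SCN(t,N)$. If $\lambda>\gamma$, choose $\lambda^{-2}<c<c^*$. For large $v$ we have $N(v,t)\leq v\leq ct^2$, and so $v-N(v,t)\leq\SCN(t,ct^2)=O(t)$.

For any $0<c<\lambda^{-2}$, the same equivalence gives
\[v-N(v,t)\geq\min\{\SCN(t,ct^2),\ v-\lfloor ct^2\rfloor\}.\]
If $\lambda<\gamma$, we can take $c>c^*$ and use Theorem~\ref{linear}. If $\lambda<\sqrt2$, we can take $c>1/2$ and use Lemma~\ref{plane}.\qed
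\end{potB}

\begin{potC}
If $\SCN(t,ct^2)/t^j$ is unbounded, then some sequence of cores with $N=\lfloor ct^2\rfloor$ satisfies (\ref{setting}). Lemmas~\ref{cost} and~\ref{average} give $t\leq(2\sqrt{c/j}+o(1))t$, so $c\geq j/4$.\qed
\end{potC}

\section{Proof of Theorem~\ref{quadratic}}\label{sec:quad}

For $j=2$, the argument above pays $1$ for each open item. We improve on this by blocking two lead rows with one symbol. The following Johnson-type inequality shows that this is often possible.

\begin{lem}\label{johnson}
Let $I_1,\ldots,I_v\subseteq[N]$ satisfy $|I_\sigma\cap I_y|\leq2$ for $\sigma\neq y$, and suppose that each element of $[N]$ lies in at most $d$ of these sets. Then $\sum_\sigma|I_\sigma|\leq(v+N+d)\sqrt N$.
\end{lem}
\begin{pf}
Let $d_r$ count the sets containing $r$, and let $d_{rr'}$ count those containing both $r$ and $r'$. Define $A,B\geq0$ by $A^2=\sum_rd_r^2$ and $B^2=\sum_{r\neq r'}d_{rr'}^2$, where pairs are ordered. We may assume that $A>0$.

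With $X=|I_\sigma\cap I_y|$, we have $A^2=\sum_{\sigma,y}X$ and $B^2=\sum_{\sigma,y}X(X-1)$. Since $X(X-1)\leq X$ when $\sigma\neq y$,
\[B^2\leq A^2+\sum_\sigma|I_\sigma|(|I_\sigma|-1)=A^2+\sum_{r\neq r'}d_{rr'}\leq A^2+NB.\]
Thus $B\leq A+N$. Two applications of the Cauchy--Schwarz inequality give
\[BA^2\geq\sum_{r\neq r'}d_{rr'}d_rd_{r'}=\sum_\sigma\Big(\sum_{r\in I_\sigma}d_r\Big)^2-\sum_rd_r^3\geq\frac{A^4}{v}-dA^2.\]
Hence $A^2\leq v(A+N+d)$, which implies $A\leq v+N+d$. Finally, $\sum_\sigma|I_\sigma|=\sum_rd_r\leq A\sqrt N$.\qed
\end{pf}

\begin{lem}\label{average2}
Under (\ref{setting}) with $j=2$, we have $\bar\tau\leq\big(\frac{1+\sqrt{10}}{3}+o(1)\big)\sqrt N$.
\end{lem}
\begin{pf}
Take $u=\sqrt{5/2}$, and run Construction~\ref{con3} with $a=1$ and $b=1/2$. Let $\ell=\theta_2-\theta_1$ be the {\it length} of an item. Call two items of $\sigma$ {\it compatible} if a single symbol blocks both lead rows for $\sigma$. For each $\sigma$, pair its items greedily: among the compatible pairs of unpaired items, always take one whose smaller length is greatest.

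For $0<s<1$, let $n(s)$ be the total number of items of length at least $s$, and let $m(s)$ be the number of chosen pairs with both lengths at least $s$. Consider the $n(s)-2m(s)$ items of length at least $s$ outside these pairs. By the greedy rule, those belonging to one symbol $\sigma$ are pairwise incompatible. Let $I_\sigma$ be the set of their lead rows.

If $I_\sigma$ and $I_y$ shared three rows, then one of $\sigma,y$ would precede the other in two of them, giving a compatible pair. So Lemma~\ref{johnson} applies, with $d=\Lambda k$, and yields
\begin{equation}\label{pairs}
n(s)-2m(s)\leq W,\qquad W=(v+N+\Lambda k)\sqrt N=(1+o(1))v\sqrt N.
\end{equation}

Use the chosen pairs and the unpaired items as the groups of Lemma~\ref{master}. Couple the outcomes in a pair with lengths $\ell,\ell'$ so that both items are open with probability $\min(\ell,\ell')$. When this happens, the two lead rows cost only $1$ together. The expected total saving is $\int_0^1m(s)\,ds$. Applying Lemma~\ref{twins} to the abandoned items, we get
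\begin{equation}\label{saving}
\E Z\leq\sum_{\text{items}}(1-\theta_1)-\int_0^1m(s)\,ds+o(v\sqrt N).
\end{equation}

Put $s_0=1-1/u$. By (\ref{pairs}),
\[\int_0^1m(s)\,ds\geq\frac23\int_0^{s_0}m(s)\,ds\geq\frac13\sum_{\text{items}}\min(\ell,s_0)-\frac{s_0W}{3}.\]
Note that $\min(\ell,s_0)\geq\min(1-\theta_1,s_0)-(1-\theta_2)$. Define
\[f(\theta)=1-\theta-\tfrac13\min(1-\theta,s_0).\]
This function is nonincreasing, satisfies $\frac13(1-\theta)\leq\frac12f(\theta)$, and has integral $\frac13+\frac1{6u^2}$ over $[0,1]$. So (\ref{saving}) and (\ref{clock}) give
\begin{align*}
\E Z&\leq\sum_{\text{items}}\Big(f(\theta_1)+\frac12f(\theta_2)\Big)+\frac{s_0W}{3}+o(v\sqrt N)\\
&\leq\Big(\frac u3+\frac1{6u}+\frac13-\frac1{3u}+o(1)\Big)v\sqrt N.
\end{align*}
We insert this in Lemma~\ref{master} and let $\eps\to0$. The result is
\[\limsup\frac{\bar\tau}{\sqrt N}\leq\frac13+\frac u3+\frac5{6u}=\frac{1+\sqrt{10}}{3},\]
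as required.\qed
\end{pf}

\begin{potD}
The lower bound is Lemma~\ref{plane}. If $\SCN(t,ct^2)/t^2$ is unbounded, then Lemmas~\ref{cost} and~\ref{average2} give $(1+\sqrt{10})\sqrt c\geq3$. This means that $c\geq(\sqrt{10}-1)^2/9$.\qed
\end{potD}

\section{Concluding remark}\label{sec:con}

The main problem left open is the exact value of $c^*$. Both of our bounds come from sets of three rows. The condition $a+b\leq3/2$ in Construction~\ref{con3} is forced by the case $|U|=3$ of Lemma~\ref{edge}. Without the constraints for odd sets of size at least three, we could take $a=b=1$, and the proof would give the value $1/2$ of the affine planes. Construction~\ref{con2}, whose first three blocks form a triangle on its rows, shows that these constraints cannot be ignored. We conjecture that this construction is optimal, that is, $c^*=15/32$.

For $c^*<c\leq1/2$, our results show that $\SCN(t,ct^2)$ is superlinear and at most quadratic. Construction~\ref{con1} needs $q$ to be very large compared with the starting array, so it does not give a power of $t$ greater than one. We do not know whether $\SCN(t,ct^2)\geq t^{1+\delta}$ for some $c<1/2$ and $\delta>0$.

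\begin{thebibliography}{99}

\bibitem{eating} A. Bogomolnaia, H. Moulin, A new solution to the random assignment problem, J. Econom. Theory 100 (2001) 295--328.

\bibitem{chan} J.H.C. Chan, J. Jedwab, Constructions and nonexistence results for suitable sets of permutations, J. Combin. Theory Ser. A 148 (2017) 183--196.

\bibitem{colbourn} C.J. Colbourn, Suitable permutations, binary covering arrays, and Paley matrices, in: Algebraic Design Theory and Hadamard Matrices, Springer, 2015, pp. 29--42.

\bibitem{dushnik} B. Dushnik, Concerning a certain set of arrangements, Proc. Amer. Math. Soc. 1 (1950) 788--796.

\bibitem{eff} P. Erd\H{o}s, P. Frankl, Z. F\"uredi, Families of finite sets in which no set is covered by the union of $r$ others, Israel J. Math. 51 (1985) 79--89.

\bibitem{es} P. Erd\H{o}s, G. Szekeres, A combinatorial problem in geometry, Compositio Math. 2 (1935) 463--470.

\bibitem{furedikahn} Z. F\"uredi, J. Kahn, On the dimensions of ordered sets of bounded degree, Order 3 (1986) 15--20.

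\bibitem{huzhang} Y. Hu, L. Zhang, A proof of the strong Erd\H{o}s--Frankl--F\"uredi cover-free conjecture, arXiv:2610.24442, 2026.

\bibitem{huangliu} X. Huang, H. Liu, The asymptotic Erd\H{o}s--Frankl--F\"uredi cover-free conjecture, arXiv:2610.22021, 2026.

\bibitem{kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, Random Structures Algorithms 8 (1996) 149--157.

\bibitem{kahnkayll} J. Kahn, P.M. Kayll, Fractional v.\ integral covers in hypergraphs of bounded edge size, J. Combin. Theory Ser. A 78 (1997) 199--235.

\bibitem{kautz} W.H. Kautz, R.C. Singleton, Nonrandom binary superimposed codes, IEEE Trans. Inform. Theory 10 (1964) 363--377.

\bibitem{kierstead} H.A. Kierstead, On the order dimension of 1-sets versus $k$-sets, J. Combin. Theory Ser. A 73 (1996) 219--228.

\bibitem{schrijver} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, 2003.

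\bibitem{souza} V. Souza, L. Versteegen, Improved bounds for the dimension of divisibility, arXiv:2202.04001, 2022.

\bibitem{spencer} J. Spencer, Minimal scrambling sets of simple orders, Acta Math. Acad. Sci. Hungar. 22 (1971) 349--353.

\bibitem{wilson} R.M. Wilson, Cyclotomy and difference families in elementary abelian groups, J. Number Theory 4 (1972) 17--47.

\bibitem{zhang} X. Zhang, Suitable sets of permutations, packings of triples, and Ramsey's theorem, arXiv preprint, 2018.

\end{thebibliography}

\end{document}
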